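\documentclass[10pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb}
\newcommand{\vek}[1]{\boldsymbol{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\al}{{\rm al}}

\begin{document}

\title[Complete 3PN phasing in the precessing convention]{Complete 3PN phasing of spinning compact binaries in the precessing convention}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The precessing convention describes the inspiral of a spinning compact binary by a carrier phase and a slowly moving frame. Gupta and Gopakumar based this frame on the orbital angular momentum $\vek L$ and found some of the third post-Newtonian (3PN) terms that are quadratic in the in-plane spins. Later models include the 3PN spin-spin energy and flux, but evolve the frequency by energy balance at fixed spin projections. This misses terms of the same order, because radiation reaction changes the spin tilts and thereby the spin-orbit energy. We construct an $\vek L$-based convention whose phase equation needs no correction. We obtain its evolution equations completely through 3PN order, and through 3.5PN order up to terms cubic in the spins, for arbitrary masses, spin directions and spin-induced quadrupoles. In the test-mass limit the in-plane terms reproduce the known losses of energy and Carter constant in the Kerr spacetime. For a single spin we give the phase in closed form. The terms missed by a balance at fixed tilt amount to about $1.4$ rad of orbital phase for a $30M_\odot$ binary with mass ratio $10$ and a maximal primary spin tilted by $60^\circ$.
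\end{abstract}

\pacs{04.25.Nx, 04.30.-w}

\section{Introduction}

Binaries of spinning black holes (BHs) and neutron stars are the main sources for ground-based gravitational wave (GW) detectors, and are among the main targets of LISA. Their masses and spins are measured by comparing the data with models that must follow the phase over many cycles. During the inspiral these models rest on the post-Newtonian (PN) expansion in $x=(Gm\omega/c^3)^{2/3}$, where $m$ is the total mass and $\omega$ the orbital frequency \cite{LRR}. Spins that are misaligned with the orbital angular momentum $\vek L$ make the orbital plane precess \cite{ACST,Kidder}.

The spin-orbit terms of the phase are known through 3.5PN order \cite{BMB}. The spin-spin terms of the energy flux are known at 3PN order \cite{BFMP,CPP} and at 4PN order \cite{CPY}. Cubic terms start at 3.5PN order \cite{Marsat}. These works integrate the terms nonlinear in the spins into a phase for aligned spins. For precessing spins, the SpinTaylor codes \cite{LAL} contain the orbit-averaged 3PN spin-spin energy $E$ and flux $\mathcal F$, and the PN equations of SEOBNRv5PHM go on to 4PN order \cite{Khalil,RB}. Both obtain $\dot x$ as $-\mathcal F/\partial_xE$, with the spin projections held fixed in the derivative. To our knowledge, the 3.5PN spin-spin tail has been given only for aligned spins and in the test-mass limit.

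It has long been known that radiation reaction changes the spin projections \cite{Ryan,GPV,Gergely}, and that it exerts a torque on the spins \cite{WW,Maia}. Morras recently used this torque to complete the 2PN equations for eccentric binaries \cite{Morras}. He noted that the changes of the spin and orbital directions feed into the orbital elements at relative 3PN order, beyond his accuracy. We know of no computation of these 3PN terms for comparable masses.

The phase of a precessing binary is usually defined in the convention of Buonanno, Chen and Vallisneri \cite{BCV}. It is measured from axes that follow the Newtonian angular momentum $\vek L_{\rm N}$ without rotating about it (see also \cite{BOP}). Gupta and Gopakumar observed that this frame is evolved in practice with the precession equation of $\vek L$ \cite{GG}. They built a convention on $\vek L$, found extra 3PN terms in $\dot\Phi$ and $\dot x$, and showed that such terms can lower the match below $0.97$. They also pointed out that their 3PN order was incomplete.

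In this paper we complete that order and add the spin-quadratic terms of the next. The results are equations (\ref{system})--(\ref{A6}) and the single-spin phase (\ref{phase}). The conservative Hamiltonian and the 3PN flux are taken from the literature, and the leading radiative torques are known. The new elements are the consistent 3PN phasing built from them and the in-plane 3.5PN tail.

Section~\ref{sec2} relates the two conventions and derives the evolution equations. Section~\ref{sec3} compares them with BH perturbation theory and with earlier prescriptions, and section~\ref{sec4} concludes. The radiative torques are rederived in the appendix.

\section{Inspiral dynamics in $\vek L_{\rm N}$ and $\vek L$-based conventions}
\label{sec2}

We set $G=c=m=1$, $X_A=m_A/m$, $\eta=X_1X_2$ and $\delta=X_1-X_2$. Body $A$ has spin $\vek S_A=X_A\vek a_A$ and quadrupole constant $\kappa_A$, equal to one for a BH. As in \cite{GG}, tides and horizon absorption are left out. Terms cubic in the spins are dropped throughout, which costs nothing through 3PN order. We define
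\begin{gather}
\vek S=X_1\vek a_1+X_2\vek a_2,\qquad \vek S_*=X_2\vek a_1+X_1\vek a_2,\qquad \vek D=\vek a_1-\vek a_2,\nonumber\\
\vek\sigma=2\vek S+\tfrac32\vek S_*=\sum_A\sigma_A\vek a_A,\qquad \sigma_A=\tfrac12(3+X_A).
\end{gather}
Let $\vek k=\vek L/L$, and let $\perp$ denote projection orthogonal to $\vek k$. We also write
\begin{equation}
\alpha_A=\vek k\cdot\vek a_A,\qquad \Pi_{AB}=\vek a_{A\perp}\cdot\vek a_{B\perp},\qquad
K=\kappa_1\Pi_{11}+2\Pi_{12}+\kappa_2\Pi_{22}.
\end{equation}

An orbit-averaged scalar is a polynomial in the $\alpha_A$ plus terms linear in $\Pi_{AB}$ and in $\vek k\cdot(\vek a_1\times\vek a_2)$. The triple product is odd under time reversal, and is absent from the energy and flux at our order. Setting $\Pi_{AB}=0$ therefore gives the aligned-spin expression with spins $\alpha_A$. We mark such expressions by `al'. They are known through 3.5PN order \cite{LRR,BMB,BFMP,CPY}, so only the in-plane terms have to be found. Their coefficients are collected in table~\ref{tab}.

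\begin{table}[ht]
\caption{In-plane quantities. Each is the sum over $A=1,2$ of the first two entries, with $X=X_A$, multiplied by $\Pi_{AA}$ and $\kappa_A\Pi_{AA}$, plus the third entry multiplied by $\Pi_{12}$. In the first two columns $\eta=X(1-X)$ is used.}
\label{tab}
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{llll}
\hline
 & $\Pi_{AA}$ & $\kappa_A\Pi_{AA}$ & $\Pi_{12}$\\
\hline
$F_6^{\rm N}$ & $\frac{189}{16}-\frac{35}{144}X+\frac{47}{144}X^2$ & $\frac{279}{112}+\frac{45}{16}X-\frac{43}{8}X^2$ & $\frac{2123}{84}+\frac{821}{72}\eta$\\
$g$ & $\frac1{16}(-3+14X+5X^2)$ & $0$ & $\frac12+\frac58\eta$\\
$\vek b\cdot\vek w$ & $\frac1{16}(5+21X+18X^2)$ & $0$ & $\frac{31}{16}+\frac94\eta$\\
$F_6$ & $\frac{87}{8}+\frac{49}{36}X+\frac{35}{144}X^2$ & $\frac{279}{112}+\frac{45}{16}X-\frac{43}{8}X^2$ & $\frac{8401}{336}+\frac{809}{72}\eta$\\
$C$ & $\frac1{16}(-11+10X+X^2)$ & $\frac18(5-X-X^2)$ & $\frac38\eta$\\
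$C'$ & $\frac12$ & $-1+\frac34X$ & $0$\\
$h$ & $\frac1{16}(-3+10X+X^2)$ & $\frac18(21+5X-X^2)$ & $6+\frac38\eta$\\
$f$ & $\frac1{16}(-3+10X+X^2)$ & $\frac18(3+3X+X^2)$ & $\frac32-\frac18\eta$\\
$W$ & $\frac1{192}(591+338X+47X^2)$ & $0$ & $\frac1{192}(1485+94\eta)$\\
\hline
\end{tabular}
\end{table}

\subsection{Orbital averages in the $\vek L_{\rm N}$-based convention}

Let $\vek n_{\rm N}$ be the direction of the separation in harmonic coordinates with the covariant spin condition, and let $\vek l$ be the direction of $\vek L_{\rm N}$. Then $\dot{\vek n}_{\rm N}=\omega_{\rm N}\,\vek l\times\vek n_{\rm N}$, and $\omega_{\rm N}$ is the derivative of the phase of \cite{BCV}. Both $\omega_{\rm N}$ and $\vek l$ oscillate during an orbit. With $x_{\rm N}=\av{\omega_{\rm N}}^{2/3}$, the averaged flux through 3PN order is
\begin{equation}
\mathcal F=\tfrac{32}5\eta^2x_{\rm N}^5\Big[F_\al\big(x_{\rm N};\av{\vek l\cdot\vek a_A}\big)+x_{\rm N}^2F_4+x_{\rm N}^3F_6^{\rm N}\Big],
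\label{fluxN}
\end{equation}
where
\begin{gather}
F_\al(x;\alpha_A)=1+F_2x+(4\pi-\vek b\cdot\vek k)x^{3/2}+\dots,\qquad F_2=-\tfrac{1247}{336}-\tfrac{35}{12}\eta,\nonumber\\
\vek b=\tfrac{11}4\vek S+\tfrac54\vek S_*,\qquad F_4=-K+\tfrac7{96}D_\perp^2 .
\end{gather}
The coefficient $F_6^{\rm N}$ in table~\ref{tab} is the orbital average of the flux of \cite{BFMP}, as implemented in \cite{LAL}. We use it as an input, and test it in section~\ref{sec3}.

For the $\vek L$-based convention we use the canonical ADM variables, in which $\vek L=\vek r\times\vek p$. The triad $(\vek n=\vek r/r,\ \vek\xi=\vek k\times\vek n,\ \vek k)$ is then exactly orthonormal. The constant-norm spins of the two descriptions agree to the accuracy needed here \cite{DJS,BFMP}. The phase $\Phi$ is measured from axes that turn with angular velocity $\vek k\times\dot{\vek k}$, so that $\dot\Phi=\dot{\vek n}\cdot\vek\xi$. We call its mean value $\omega$ and put $x=\omega^{2/3}$.

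At leading order $\dot{\vek k}=x^3\vek\sigma\times\vek k$, and $\vek d=\vek l-\vek k$ is given by \cite{Kidder,GG}
\begin{align}
\vek d&=x^{3/2}\big[(2S_\xi+S_{*\xi})\,\vek\xi-\tfrac12S_{*n}\,\vek n\big]\nonumber\\
&=x^{3/2}\big[\vek w+\tfrac12(\sigma_\xi\vek\xi-\sigma_n\vek n)\big],\qquad \vek w=(\vek S+\tfrac14\vek S_*)_\perp .
\label{d}
\end{align}
Subscripts $n$ and $\xi$ denote components. The last term has length $x^{3/2}\sigma_\perp/2$ and turns about $\vek k$ at the rate $2\omega$.

The two triads differ by a small rotation with rotation vector $\vek\zeta=\vek k\times\vek d+\psi\vek k$. Their angular velocities are related by $e^{-\zeta}\vek\Omega_{\rm N}=\vek\Omega+\dot{\vek\zeta}-\frac12\vek\zeta\times\dot{\vek\zeta}+O(\zeta^3)$. The component along $\vek k$ reads
\begin{equation}
\omega_{\rm N}=\dot\Phi+\dot\psi-\dot{\vek k}\cdot(\vek k\times\vek d)-\tfrac12\vek k\cdot(\vek d\times\dot{\vek d}).
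\end{equation}
The angle $\psi$ is periodic at our order, so $\dot\psi$ averages to zero. By (\ref{d}), the last two terms average to $\omega x^3\vek\sigma\cdot\vek w$ and $-\omega x^3\sigma_\perp^2/4$. Hence
\begin{equation}
\av{\omega_{\rm N}}=\omega(1+x^3g),\quad g=\vek\sigma\cdot\vek w-\tfrac14\sigma_\perp^2,\quad
\av{\vek l\cdot\vek a_A}=\alpha_A+x^{3/2}\vek w\cdot\vek a_A .
\label{conv}
\end{equation}

The term $-\sigma_\perp^2/4$ is a geometric phase, equal to the solid angle swept out by the nutation of $\vek l$. It is lost if one integrates $\av{\omega_{\rm N}}$ in a frame attached to the averaged $\vek l$. The phase equation of \cite{GG} corresponds to $g=\sigma_\perp^2/4$. That value holds for a separation orthogonal to $\vek L$, whereas (\ref{d}) shows that $\vek n_{\rm N}\cdot\vek k\neq0$. The difference is $-\frac12\vek\sigma\cdot\vek S_{*\perp}$.

Substituting (\ref{conv}) in (\ref{fluxN}) gives the flux in the variables $x$ and $\alpha_A$. It has the same form, with $F_6^{\rm N}$ replaced by
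\begin{equation}
F_6=F_6^{\rm N}+\tfrac{10}3g-\vek b\cdot\vek w .
\end{equation}

\subsection{An $\vek L$-based convention with an uncorrected phase equation}

We now apply standard canonical averaging. In the centre-of-mass frame the Hamiltonian is $H_0+H_2$. The part $H_0$ contains the non-spinning and spin-orbit terms, and depends on the orbit only through $r$, $p_r$ and $\vek L$. The part $H_2$ is quadratic in the spins and also depends on $\Phi$.

The vector $\vek L$ generates rotations of the orbit and commutes with $r$ and $p_r$. Any Hamiltonian $H(r,p_r,\vek L,\vek S_A)$ therefore gives $\dot{\vek n}=(\partial H/\partial\vek L)\times\vek n$. It follows that $\dot\Phi=\partial H/\partial L$, with $\vek k$ and the spins held fixed.

It remains to remove the dependence of $H_2$ on $\Phi$. The symmetry $(\vek r,\vek p)\to(-\vek r,-\vek p)$ shifts $\Phi$ by $\pi$, so $H_2$ contains only the harmonics $0$ and $\pm2$. Expand it about the circular orbits of $H_0$. The oscillating terms of order zero and one in the radial deviation have frequencies close to $2\omega$ and $2\omega\pm\omega$. None of these vanishes. A rotation-invariant canonical transformation, whose generator is quadratic in the spins and has zero mean, therefore removes these terms. It changes the variables by oscillations of zero mean and produces only cubic remainders. Terms of higher order in the radial deviation do not affect the quasi-circular orbit, which is the one with no free radial oscillation.

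Thus $H_2$ may be replaced by its average over $\Phi$. Extremizing over $r$ and $p_r$ defines a function $\bar H(L,\vek k,\vek a_A)$. The slow motion of the extremum forces a radial deviation quadratic in the spins, whose back-reaction is at least cubic. Since the extremum is stationary, $\bar H$ generates the precession, conserves $L$, and gives
\begin{equation}
\dot\Phi=\frac{\partial\bar H}{\partial L}=\omega .
\label{exact}
\end{equation}
This argument applies at every PN order of the local conservative dynamics. For a single spin, $L$ and the total angular momentum $J$ are action variables, and $\omega=\partial_L\bar H|_J+(\vek k\cdot\vek J/J)\,\partial_J\bar H|_L$ is gauge invariant.

We evaluate the leading and next-to-leading spin-spin ADM Hamiltonians \cite{SHS,HSS} at $p_r=0$. Averaging replaces $a_{An}a_{Bn}$ and $a_{A\xi}a_{B\xi}$ by $\Pi_{AB}/2$. The in-plane part is
\begin{equation}
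\av{H_2}_\perp=\eta\left[\frac{K}{4r^3}+\frac{L^2}{\eta^2r^5}\,C+\frac{C'}{r^4}\right],
\end{equation}
with $C$ and $C'$ given in table~\ref{tab}. Second-order spin-orbit effects depend only on the $\alpha_A$. We may therefore insert the non-spinning 1PN radius, $1/r=u^2(1+4u^2)$ with $u=\eta/L$, and obtain
\begin{equation}
\bar H=H_\al(L;\alpha_A)+\eta\big(\tfrac14Ku^6+hu^8\big),\qquad h=3K+C+C'.
\label{Hbar}
\end{equation}

A first-order change of $\bar H$ at fixed $L$ equals the change of $\bar H-\omega L$ at fixed $\omega$. To 1PN order $u=x^{1/2}(1-\epsilon x)$, with $\epsilon=\frac32+\frac\eta6$. The in-plane part of $\bar H-\omega L$ is thus $\eta(\frac14Kx^3+fx^4)$, where $f=h-\frac32\epsilon K$. Using $L=-\partial_\omega(\bar H-\omega L)$, we find
\begin{align}
L&=L_\al(x;\alpha_A)-\eta x^{-1/2}\big(\tfrac12Kx^2+\tfrac83fx^3\big),\label{Lx}\\
E&=E_\al(x;\alpha_A)-\tfrac12\eta x\big(\tfrac12Kx^2+\tfrac{10}3fx^3\big).\label{Ex}
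\end{align}
Here $E_\al=-\frac12\eta x\,[1-\frac12\epsilon x+\frac43x^{3/2}\vek\sigma\cdot\vek k+\dots]$. The next in-plane terms are of 4PN order.

As a check, (\ref{conv}) turns the coefficient $\frac{10}3f$ into $\frac{10}3f-\frac23g-\frac43\vek\sigma\cdot\vek w$ in the $\vek L_{\rm N}$-based variables. Its $\Pi_{AA}$ and $\Pi_{12}$ entries are $-1-\frac16X-\frac12X^2$ and $2-\frac{11}6\eta$. These agree with the harmonic-coordinate energy in \cite{LAL}.

\subsection{Radiation reaction and the inspiral equations}

We first extend the flux to 3.5PN order. The leading tail multiplies the power in a spectral line of frequency $\omega'$ by $1+2\pi|\omega'|$ \cite{BS}. The other nonlinear multipole interactions give spin-quadratic terms only at higher order. We therefore need to know which lines carry $F_4$.

The averaged potential $\eta K/(4r^3)$ changes the radius at fixed frequency to $r=x^{-1}(1-\frac14Kx^2)$. The mass quadrupole power scales as $r^4$, so the term $-K$ is radiated at $2\omega$. The oscillating corrections to the orbit do not interfere with the Newtonian line, since they differ from it in frequency or in azimuthal number. The term $\frac7{96}D_\perp^2$ comes from the current quadrupole and is radiated at $\omega$ (see the appendix). Consequently
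\begin{gather}
\mathcal F=\tfrac{32}5\eta^2x^5F,\qquad F=F_\al+x^2F_4+x^3F_6+\pi x^{7/2}F_7,\nonumber\\
F_7=-4K+\tfrac7{48}D_\perp^2 .
\label{flux}
\end{gather}

The energy flux alone does not fix the inspiral, because $\bar H$ also depends on the $\alpha_A$. The averaged radiative (RR) rates of change of the directions are
\begin{align}
\dot{\vek k}\big|_{\rm RR}&=-\tfrac{32}5\eta x^{11/2}\big(\tfrac{61}{24}\vek S+2\vek S_*\big)_\perp,\label{kRR}\\
\dot{\vek a}_1\big|_{\rm RR}&=\tfrac13\eta X_2\,x^{11/2}\,(\vek k\times\vek D)\times\vek a_1,\label{aRR}
\end{align}
and likewise for $1\leftrightarrow2$. The first is the known spin-orbit drift \cite{Kidder,Ryan,GPV}, and the second is the circular limit of equation (31) of \cite{Morras}. Together they give
\begin{equation}
\dot\alpha_A\big|_{\rm RR}=-\tfrac{32}5\eta x^{11/2}T_A,\qquad
T_1=\frac{(197+47X_1)\Pi_{11}+(192+47X_2)\Pi_{12}}{96}.
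\label{drift}
\end{equation}
The radiative change of $\Pi_{AB}$ is cubic in the spins. The $\alpha_A$ first enter the phasing at 1.5PN order, and (\ref{drift}) is of relative 1.5PN order. Its next spin-quadratic correction is one PN order smaller and reaches the phase only at 4PN order.

The balance laws for energy and angular momentum hold up to total time derivatives, the Schott terms. At our order their averages are fixed by time reversal to be proportional to $\vek k\cdot(\vek a_1\times\vek a_2)$ in the energy and to $\vek k\times\vek a_A$ in the angular momentum. We absorb them in $L$ and $\vek k$, which changes these variables at relative 4PN order or higher. For the same reason, the averaged reaction does not modify (\ref{exact}) at our order.

The spin-orbit term of $\bar H$ is $\eta x^{5/2}\sum_A\sigma_A\alpha_A$. Energy balance therefore reads
\begin{equation}
-\mathcal F=\omega\dot L-\tfrac{32}5\eta^2x^8W,\qquad W=\sigma_1T_1+\sigma_2T_2 .
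\label{balance}
\end{equation}
The last term is the radiative change of the spin-orbit energy at fixed $L$. It is of relative 3PN order. We arrive at the closed system
\begin{subequations}
\label{system}
\begin{align}
\dot\Phi&=x^{3/2},\\
\dot L&=-\tfrac{32}5\eta^2x^{7/2}\big[F_\al+x^2F_4+x^3(F_6-W)+\pi x^{7/2}F_7\big],\label{Ldot}\\
\dot{\vek k}&=\frac1L\frac{\partial\bar H}{\partial\vek k}\times\vek k+\dot{\vek k}\big|_{\rm RR},\qquad
\dot{\vek a}_A=\frac1{X_A}\frac{\partial\bar H}{\partial\vek a_A}\times\vek a_A+\dot{\vek a}_A\big|_{\rm RR},
\end{align}
\end{subequations}
where $x$ is obtained from $L$ by (\ref{Lx}). Its solution provides the triad $(\vek n,\vek\xi,\vek k)$ that enters the quadrupolar polarizations of \cite{GG}.

To obtain the SpinTaylorT4 form we differentiate (\ref{Ex}). At fixed $x$ we have $\partial E/\partial\alpha_A=-\frac23\eta x^{5/2}\sigma_A$, so
\begin{equation}
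\dot x\big|_{\rm RR}=\tfrac{64}5\eta x^5\,\frac{F+\frac23x^3W}{-(2/\eta)\,\partial_xE}.
\end{equation}
The denominator is $1-\epsilon x+\dots$, with in-plane part $\frac32Kx^2+\frac{40}3fx^3$. Expanding the ratio gives
\begin{equation}
\frac{dx}{dt}=\{x,\bar H\}+\tfrac{64}5\eta x^5\big[A_\al(x;\alpha_A)+x^2A_4+x^3A_6+\pi x^{7/2}A_7\big].
\label{xdot}
\end{equation}
The Poisson bracket is a conservative modulation on the precession time scale. It vanishes for a single spin, and is included automatically when (\ref{system}) is solved for $L$. The aligned series begins $A_\al=1+A_2x+(4\pi-\sum_A\beta_A\alpha_A)x^{3/2}$, with $A_2=F_2+\epsilon$ and $\beta_A=\frac{25}4+\frac{19}6X_A$. The in-plane coefficients are
\begin{gather}
A_4=F_4-\tfrac32K=-\tfrac52K+\tfrac7{96}D_\perp^2,\qquad
A_7=F_7-6K=-10K+\tfrac7{48}D_\perp^2,\nonumber\\
A_6=F_6+\tfrac23W+\epsilon F_4-\tfrac32(F_2+2\epsilon)K-\tfrac{40}3f .
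\end{gather}
The coefficient $A_4$ is the known 2PN term. Table~\ref{tab} gives
\begin{align}
A_6={}&\sum_A\Big[\frac{2983}{192}-\frac{1111}{192}X_A-\frac{253}{576}X_A^2\nonumber\\
&\qquad+\kappa_A\Big(-\frac{659}{224}+\frac{73}{48}X_A-\frac{43}{4}X_A^2\Big)\Big]\Pi_{AA}
+\Big(\frac{3049}{336}+\frac{5939}{288}\eta\Big)\Pi_{12}.
\label{A6}
\end{align}

\section{Comparisons with the Kerr limit and with earlier prescriptions}
\label{sec3}

\subsection{Spherical orbits in the Kerr spacetime}

Take $X_1\to1$, $\kappa_1=1$ and $\vek a_2=0$. Polar orbits isolate the in-plane terms, since they have $\alpha_1=0$ and $\Pi\equiv\Pi_{11}=a_1^2$. Our results reduce to
\begin{equation}
(F_4,\,F_6,\,F_7,\,f,\,W)=\big(-\tfrac{89}{96},\ \tfrac{4169}{336},\ -\tfrac{185}{48},\ \tfrac{11}8,\ \tfrac{61}{12}\big)\,\Pi .
\label{kerr}
\end{equation}
Here $L$ is the polar action and $\omega$ is the polar frequency $\Omega_\theta$. Let $v^{-2}$ be the Boyer--Lindquist radius. Equations (2.23) and (4.5) of \cite{Castillo} give, for polar orbits,
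\begin{align}
\Omega_\theta&=v^3\big(1-\tfrac34\Pi v^4-2\Pi v^6\big),\\
F_v&=1-\tfrac{1247}{336}v^2+4\pi v^3+\dots+\Pi\big(-\tfrac{329}{96}v^4+\tfrac{135}8v^6-\tfrac{809}{48}\pi v^7\big),
\end{align}
where $\mathcal F=\frac{32}5\eta^2v^{10}F_v$. The first equation gives $v^2=x(1+\frac12\Pi x^2+\frac43\Pi x^3)$. The in-plane flux coefficients in terms of $x$ are then
\begin{equation}
-\tfrac{329}{96}+\tfrac52=-\tfrac{89}{96},\quad
\tfrac{135}8+\tfrac{20}3-\tfrac{1247}{112}=\tfrac{4169}{336},\quad
-\tfrac{809}{48}+13=-\tfrac{185}{48},
\end{equation}
in agreement with (\ref{kerr}). This tests the input $F_6^{\rm N}$, the conversion (\ref{conv}) and the tail.

The Carter constant $Q$ tests $f$ and $W$. We use quantities per unit mass, with specific energy $\mathcal E=1-v^2/2+\dots$. Expanding the polar action $\frac1{2\pi}\oint[Q-\Pi(1-\mathcal E^2)\cos^2\theta]^{1/2}d\theta$ gives $L^2=Q-\frac12\Pi(1-\mathcal E^2)$. Equation (2.14) of \cite{Castillo} is $v^2Q=1+3v^2+\dots-8\Pi v^6$, so
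\begin{equation}
vL=1+\tfrac32v^2+\dots-\Pi\big(\tfrac14v^4+\tfrac{27}8v^6\big).
\end{equation}
The same expression follows from (\ref{Lx}) with $f=\frac{11}8\Pi$.

Next, $\dot Q=2L\dot L-\Pi\mathcal E\dot{\mathcal E}$, and (\ref{Ldot}) predicts
\begin{equation}
\dot Q=-\tfrac{64}5\eta v^6\Big[vL\Big(\frac{v^3F_v}{\Omega_\theta}-Wv^6\Big)-\tfrac12\Pi v^4\mathcal EF_v\Big].
\end{equation}
The in-plane part of $v^3F_v/\Omega_\theta$ is $\Pi(-\frac{257}{96}v^4+\frac{7209}{448}v^6)$. Through 3PN order the in-plane part of the square bracket is therefore
\begin{equation}
-\tfrac{329}{96}\Pi v^4+\big(\tfrac{751}{64}\Pi-W\big)v^6=\Pi\big(-\tfrac{329}{96}v^4+\tfrac{1277}{192}v^6\big).
\end{equation}
This is the Teukolsky result of Sago and Fujita, equation (34) of \cite{SF}, for circular polar orbits. Without $W$, the 3PN coefficient would be $751/64$ and the comparison would fail.

\subsection{Closed-form phase}

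Suppose that only one body spins, and drop its label. The conservative dynamics then preserves $\alpha$. Dividing (\ref{drift}) by (\ref{xdot}) and integrating gives
\begin{equation}
\alpha(x)=\alpha_\infty-\tfrac13Tx^{3/2},\qquad T=\tfrac1{96}(197+47X)\Pi,
\label{alpha}
\end{equation}
where $\alpha_\infty$ is the value at infinite separation. Inserted in the spin-orbit term of $A_\al$, this drift adds $\beta T/3$ to $A_6$. Expanding $d\Phi/dx=x^{3/2}/\dot x$ and integrating, we obtain
\begin{equation}
\Phi=\Phi_\al(x;\alpha_\infty)-\frac{5}{32\eta}\Big[B_4x^{-1/2}-B_6x^{1/2}-\frac\pi2B_7x\Big].
\label{phase}
\end{equation}
Here $\Phi_\al$ is the aligned-spin TaylorT2 phase, and
\begin{align}
B_4&=-A_4=\big(\tfrac52\kappa-\tfrac7{96}\big)\Pi,\qquad B_7=8A_4-A_7=\big(\tfrac7{16}-10\kappa\big)\Pi,\nonumber\\
B_6&=2A_2A_4-A_6-\tfrac13\beta T\nonumber\\
&=\Big[-\frac{15463}{768}+\frac{7601}{3456}X+\frac{559}{1728}X^2+\kappa\Big(\frac{9407}{672}+\frac{587}{48}X-3X^2\Big)\Big]\Pi .
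\end{align}

\subsection{Earlier prescriptions}

Consider first a scheme that uses the correct 3PN energy and flux, but sets $\dot x=-\mathcal F/\partial_xE$ and keeps $\alpha$ fixed. It omits both $\frac23W=\frac23\sigma T$ and $\frac13\beta T$, where now $\sigma=(3+X)/2$. The part of $B_6$ that it misses is
\begin{equation}
-\tfrac13(2\sigma+\beta)T=-\frac{(111+50X)(197+47X)}{3456}\,\Pi .
\end{equation}
This is nonzero for every mass ratio whenever the spin is misaligned.

Start the two evolutions from the same state at $x_0$, so that $\alpha-\alpha(x_0)=-\frac13T(x^{3/2}-x_0^{3/2})$ in the complete one. At leading order, the complete phase at $x_f$ differs from the fixed-tilt phase by
\begin{equation}
\Delta\Phi=-\frac{5T}{32\eta}\Big[\frac{2\sigma+\beta}{3}\big(x_f^{1/2}-x_0^{1/2}\big)-\frac\beta6x_0^{3/2}\Big(\frac1{x_0}-\frac1{x_f}\Big)\Big].
\label{dphi}
\end{equation}
We evaluate this for a single-spin configuration of \cite{GG}, with $m=30M_\odot$, mass ratio $10$ and a maximal primary spin tilted by $60^\circ$. Then $X=10/11$ and $\Pi=0.620$. The inspiral runs from a GW frequency of $10$~Hz, where $x_0=0.0278$, to $x_f=0.1$. Equation (\ref{dphi}) gives $\Delta\Phi\approx-1.4$~rad. The in-plane tail contributes a further $-\frac{5\pi}{64\eta}F_7(x_f-x_0)\approx0.5$~rad.

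These numbers are the sizes of individual PN terms at fixed parameters. They are not mismatches, nor measured errors of particular codes, which also differ in their variables and resummations.

Finally, we return to the extra terms of \cite{GG}. Averaged over an orbit, they add $-\frac14\beta(1+3X)\Pi x^3$ to the bracket in $\dot x$ and multiply $\dot\Phi$ by $1-\frac14\sigma^2\Pi x^3$. Redefining $x$ so that $\dot\Phi=x^{3/2}$ converts the second correction into a term $\frac16\sigma^2\Pi x^3$ in that bracket. Since the tilt is constant in that scheme, its effective 3PN coefficient is
\begin{equation}
A_6^{\rm GG}=-\tfrac1{48}(57+251X+112X^2)\,\Pi .
\end{equation}
The complete effective coefficient for a BH, at fixed $\alpha_\infty$, is
\begin{equation}
A_6+\tfrac13\beta T\approx(16.87-1.08X-10.67X^2)\,\Pi .
\end{equation}
The two are of comparable size for a spinning primary, but have opposite signs for all $0<X<1$. The partial terms of \cite{GG} were thus right to signal that the 3PN in-plane spins matter, but they move the 3PN coefficient away from its complete value.

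\section{Conclusions}
\label{sec4}

We have formulated an $\vek L$-based precessing convention in which the phase advances at the rate $\partial\bar H/\partial L$. Its evolution equations for quasi-circular binaries of spinning point particles are complete through 3PN order, and through 3.5PN order at quadratic order in the spins. They include the geometric phase from the nutation of $\vek L_{\rm N}$, the drift of the tilts, the associated change of the spin-orbit energy, and the in-plane spin-spin tail. The Carter constant flux confirms that energy balance at fixed spin projections is insufficient at 3PN order.

We have not derived the cubic in-plane terms at 3.5PN order, and horizon absorption must be added for BHs. Extending (\ref{balance}) to 4PN order requires the 1PN correction to (\ref{drift}). We have computed no matches. It would be useful to repeat those of \cite{GG} with the system (\ref{system}), and to examine its effect on parameter estimation.

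\appendix
\section{Radiative torques on the orbit and the spins}

The moments needed are \cite{Kidder,BBF}
\begin{align}
I_{ij}&=\eta\big[r_{\rm N}^{\langle i}r_{\rm N}^{j\rangle}+\tfrac83r^{\langle i}(\vek v\times\vek S_*)^{j\rangle}-\tfrac43v^{\langle i}(\vek r\times\vek S_*)^{j\rangle}\big],\\
J_{ij}&=\eta\,r^{\langle i}V^{j\rangle},\qquad \vek V=-\delta x^{-1/2}\vek k+\tfrac32\vek D,
\end{align}
where $\vek v$ is the relative velocity and angle brackets on indices denote the symmetric trace-free part. The current quadrupole radiates at frequency $\omega$ with mean power $\frac{16}{45}\eta^2x^7(\frac12V^2+\frac1{12}V_\perp^2)$. Its in-plane part gives the term $\frac7{96}D_\perp^2$ of $F_4$.

The loss of total angular momentum is
\begin{equation}
\dot J_i=-\epsilon_{iab}\Big[\tfrac25I^{(2)}_{ac}I^{(3)}_{bc}+\tfrac{32}{45}J^{(2)}_{ac}J^{(3)}_{bc}\Big].
\end{equation}
We need its part orthogonal to $\vek k$, to linear order in the in-plane spins. By (\ref{d}), $\vek n_{\rm N}=\vek n+\frac12x^{3/2}S_{*n}\vek k$. The corresponding part of $I_{ij}$ is
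\begin{equation}
-\eta r^2x^{3/2}\big(\tfrac53S_{*n}\vek n+\tfrac43S_{*\xi}\vek\xi\big)^{\langle i}k^{j\rangle}.
\end{equation}
With $\vek e=\vek n+{\rm i}\vek\xi$, the part of $I_{ij}$ that oscillates at $2\omega$ is therefore
\begin{equation}
\tfrac12\eta r^2\,{\rm Re}\big[e^ie^j-2(\vek t\cdot\vek e)\,e^{(i}k^{j)}\big],\qquad \vek t=\tfrac16x^{3/2}\vek S_{*\perp}.
\end{equation}
This is a quadrupole rotating about the axis $\vek k+\vek t$.

The precession of $\vek k$ gives $\dot{\vek e}=-{\rm i}\omega\vek e+{\rm i}x^3(\vek\sigma\cdot\vek e)\vek k$. Each time derivative thus multiplies the bracket by $-2{\rm i}\omega$ and adds $\frac12x^{3/2}\vek\sigma_\perp$ to $\vek t$. To linear order, the product of the second and third derivatives points along the mean of their two axes. The mass quadrupole contributes
\begin{equation}
\dot{\vek J}_\perp=-\tfrac{32}5\eta^2x^5\big(\tfrac16\vek S_*+\tfrac54\vek\sigma\big)_\perp .
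\end{equation}
The current quadrupole contributes $-\frac8{45}\eta^2x^{11/2}[2V^2\vek k-(\vek V\cdot\vek k)\vek V]$. Its orthogonal part is $-\frac{32}5\eta^2x^5\,\delta\vek D_\perp/24$. Since $\delta\vek D=\vek S-\vek S_*$, the total is
\begin{equation}
\dot{\vek J}_\perp=-\tfrac{32}5\eta^2x^5\big(\tfrac{61}{24}\vek S+2\vek S_*\big)_\perp .
\label{Jperp}
\end{equation}

The torque on the spins follows from the reaction coupling $\frac15I_{ij}I^{(5)}_{ij}+\frac{16}{45}J_{ij}J^{(5)}_{ij}$, in which only the undifferentiated moments are varied \cite{Maia,Morras}. At leading order $I^{(5)}_{ij}\propto n^{(i}\xi^{j)}$. Its contraction with the spin-linear part of $I_{ij}$ vanishes, and its contraction with the spin-induced quadrupole averages to zero. The current term makes $\vek a_1$ precess with angular velocity
\begin{equation}
\Omega_1^j=\tfrac8{15}X_2\,r^iJ^{(5)}_{ij}=\tfrac8{15}\eta X_2x^{11/2}\big(\tfrac12V_n\xi^j-\tfrac13V_\xi n^j\big).
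\end{equation}
The last bracket averages to $\frac5{12}\vek k\times\vek V=\frac58\vek k\times\vek D$, which gives (\ref{aRR}). This torque is quadratic in the spins. To linear order we therefore have $L\dot{\vek k}|_{\rm RR}=\dot{\vek J}_\perp$, and (\ref{Jperp}) with $L=\eta x^{-1/2}$ gives (\ref{kRR}).

\end{document}
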